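\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hi}{\mathsf i}
\newcommand{\hj}{\mathsf j}
\newcommand{\ha}{\mathsf a}
\newcommand{\hb}{\mathsf b}
\newcommand{\Lia}{L_{\mathsf{ia}}}
\newcommand{\Ljb}{L_{\mathsf{jb}}}
\newcommand{\Lja}{L_{\mathsf{ja}}}
\newcommand{\Lib}{L_{\mathsf{ib}}}

\begin{document}

\title{Quantized six-vertex model on arbitrary wiring diagrams on a torus}
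\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The layer transfer matrices of the quantized six-vertex model on a torus are known to commute when the wiring diagram is admissible. We treat all wiring diagrams. Weighting configurations by their rotation number introduces a third spectral parameter $t$, and we prove an exchange relation, valid on every diagram, in which $t$ is shifted by $q^2$. It follows that ratios of transfer matrices always commute. For connected diagrams not contained in a disc we determine when the denominator is unnecessary. If the parameters are nonzero and $q^2\ne1$, the transfer matrices commute exactly when there is no oriented face. For generic $q$ and generic parameters, a monomial factor makes them commute exactly when every wire has rotation number zero. We also prove the conjecture of Inoue, Kuniba, Terashima and Yagi that a diagram without oriented faces is admissible, provided the fundamental domain may be chosen. For a prescribed domain we give a counterexample.
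\end{abstract}

\maketitle

\section{Introduction}

The quantized six-vertex (q-6v) model of Kuniba, Matsuike and Yoneyama \cite{KMY23} extends the $q$-oscillator model of \cite{BS06}. Its Boltzmann weights lie in the $q$-Weyl algebra $\mathcal W(q)$, generated by $U^{\pm1},W^{\pm1}$ with $UW=qWU$, and depend on four parameters $r,s,f,g$. They are listed in Table~\ref{tab:6v}. The half-edges $\hi,\hj$ enter the vertex from the west and the south, and $\ha,\hb$ leave it to the east and the north.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|cccccc}
occupied & none & all & $\hi,\ha$ & $\hj,\hb$ & $\hj,\ha$ & $\hi,\hb$\\ \hline
symbol & $r$ & $s$ & $\Lia$ & $\Ljb$ & $\Lja$ & $\Lib$\\
weight & $r$ & $s$ & $fU$ & $gU$ & $W^{-1}$ & $(rs+q^{-1}fgU^2)W$
\end{tabular}
\smallskip
\caption{The weights of the q-6v model. In the notation of \cite{IKTY25}, $U=e^{\mathsf u}$, $W=e^{\mathsf w}$ and $q^{-1}U^2W=e^{2\mathsf u+\mathsf w}$.}
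\label{tab:6v}
\end{table}

Inoue, Kuniba, Terashima and Yagi \cite{IKTY25} placed this model on a wiring diagram $G$ on a torus and studied its layer transfer matrix $T_G(z)$, where $z=(x,y)$. Using tetrahedron equations and inversion relations, they proved that $[T_G(z),T_G(z')]=0$ if $G$ is \emph{admissible} \cite[Theorem 3.4]{IKTY25}. They showed that an oriented face rules out admissibility, and conjectured the converse \cite[Proposition 3.9, Conjecture 3.8]{IKTY25}. The later papers \cite{IKTY26,KO26}, on mixed boundary conditions and roots of unity, also assume admissibility. To our knowledge the conjecture has remained open, and the q-6v model on non-admissible diagrams has not been analyzed.

In this paper we drop the hypothesis on $G$. A configuration of the model is a union of disjoint directed curves. We give it a factor $t$ for each contractible counterclockwise curve and $t^{-1}$ for each clockwise one. This defines $T_G(z;t)$, with $T_G(z;1)=T_G(z)$. Our main result (Theorem~\ref{thm:main}) is that
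\begin{equation}\label{eq:ex}
T_G(z;q^2t)\,T_G(z';t)=T_G(z';q^2t)\,T_G(z;t)
\end{equation}
for every wiring diagram, every $q$ and all values of the parameters. It leads to the following commuting families.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
wiring diagram & commuting family & \\ \hline
arbitrary & $T_G(z)\,T_G(z_0)^{-1}$ & Corollary~\ref{cor:ratio}\\
all wires of rotation number zero & $T_G(z)\Lambda$, with $\Lambda$ a monomial & Theorem~\ref{thm:mono}\\
no oriented face & $T_G(z)$ & Theorem~\ref{thm:adm}
\end{tabular}
\end{center}
The last two lines are sharp for connected diagrams not contained in a disc. For the last line this holds for all nonzero parameters and all $q^2\neq1$ (Corollary~\ref{cor:iff}). For the middle line we prove it for generic data (Theorem~\ref{thm:conv}).

We also settle the conjecture. A diagram without oriented faces is admissible for a suitable fundamental domain (Theorem~\ref{thm:adm}), but need not be admissible for a prescribed one (Proposition~\ref{prop:counter}). We do not address the algebraic independence or the spectra of the commuting operators.

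The proof of \eqref{eq:ex} uses no tetrahedron equation. We superpose two layers and sum over the directions of the resulting loops. Switching along such loops is the method by which Goncharov and Kenyon proved that the quantum dimer Hamiltonians of a \emph{minimal} bipartite graph commute \cite[Theorem 4.10]{GK13}. When all wires are straight, Theorem~\ref{thm:mono} is close to their theorem, and we expect our $\Lambda$ to correspond to their reference matching. We neither use nor prove this identification, and the bipartite graph of a general wiring diagram is not minimal. The conversion of turning angles into a loop weight $q+q^{-1}$ is due to Baxter, Kelland and Wu \cite{BKW76}. Related work includes the quantum multi-dimer model of \cite{DKOPT25}, quantum networks with directed cycles \cite[\S8]{CS20}, and the comparison of dimers and networks at the Poisson level \cite{I22}.

The sections are arranged as follows. In \S2 we define $T_G(z;t)$ and compute the product of two layers at one vertex. In \S3 we prove \eqref{eq:ex}, the conjecture and the criterion for commutativity, and we construct $\Lambda$. Examples are given in \S4. In \S5 we use the dimer formulation to show that the condition for the existence of $\Lambda$ is necessary.

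\section{Quantized six-vertex model}

\subsection{Weights and transfer matrix}

Fix $q\in\C^\times$ and a square root $q^{1/2}$. Let $\T=\R^2/\Z^2$, with coordinates $(X,Y)$ and the standard orientation. A \emph{wiring diagram} $G$ is a finite family of smooth directed closed curves in $\T$, called wires, whose only multiple points are transversal double points, called vertices. A wire may cross itself and may be contractible. We assume that each wire passes through a vertex, since any other wire only contributes a scalar factor. We call $G$ \emph{essential} if it contains a noncontractible closed curve.

At each vertex the half-edges are labelled $\hi,\hj,\ha,\hb$ in counterclockwise order, with $\hi,\hj$ incoming. The \emph{first} wire runs from $\hi$ to $\ha$, and the \emph{second} from $\hj$ to $\hb$. Each vertex $v$ has its own parameters $r_v,s_v,f_v,g_v\in\C$ and its own generators $U_v,W_v$. We write $\mathcal W_G$ for the tensor product of the corresponding $q$-Weyl algebras.

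A \emph{configuration} $c$ assigns $c_e\in\{0,1\}$ to each edge, so that $c_\hi+c_\hj=c_\ha+c_\hb$ at each vertex. It is a $1$-cycle and has a class $[c]\in H_1(\T)=\Z^2$. Let $L_v(c)$ be its weight at $v$ from Table~\ref{tab:6v}, and put $\wt(c)=\prod_vL_v(c)$. With $z^m=x^{m_1}y^{m_2}$, the transfer matrix of \cite{IKTY25} is
\[
T_G(z)=\sum_c z^{[c]}\wt(c).
\]
Changing the fundamental domain amounts to a monomial change of $(x,y)$.

Put $\Delta=fgU^2$. The weights $r,s$ are central, and $UW=qWU$ gives
\begin{equation}\label{eq:rel}
\begin{gathered}
\Lia\Ljb=\Ljb\Lia=\Delta,\qquad
\Lja\Lib=rs+q\Delta,\qquad \Lib\Lja=rs+q^{-1}\Delta,\\
P\Lib=q\Lib P,\qquad \Lja P=qP\Lja\qquad (P=\Lia,\Ljb).
\end{gathered}
\end{equation}

\subsection{Rotation numbers}

The rotation number $\rot(\gamma)$ of a directed closed curve in $\T$ is the total turning of its tangent divided by $2\pi$ \cite{W37}. We use two classical facts about \emph{simple} closed curves. A contractible one has rotation number $+1$ if it is counterclockwise and $-1$ if it is clockwise. A noncontractible one is isotopic to a closed geodesic, so it has rotation number $0$ and nonzero homology class.

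Near each vertex, bend the four half-edges so that they become tangent to the bisector of the two wire directions. Then $\hi,\hb$ lie to the left of the bisector and $\hj,\ha$ to the right. Let $2\pi\theta_e$ be the total turning along the bent edge $e$, and for any $1$-cycle $c$ put
\[
\rot(c)=\sum_ec_e\theta_e .
\]
For a wire this is its rotation number. If $c$ is a configuration, separate it into the strands $\hi\hb$ and $\hj\ha$ at each fully occupied vertex. It becomes a union of disjoint simple closed curves, and
\begin{equation}\label{eq:rotc}
\rot(c)=\#\{\text{contractible, counterclockwise}\}-\#\{\text{contractible, clockwise}\}.
\end{equation}

\begin{definition}
The \emph{refined transfer matrix} is
\[
T_G(z;t)=\sum_c z^{[c]}\,t^{\rot(c)}\wt(c)\ \in\ \mathcal W_G[x^{\pm1},y^{\pm1},t^{\pm1}].
\]
\end{definition}

We shall also meet curves that traverse some edges backwards. Such a curve makes a half turn wherever it joins $\hi$ to $\hj$ or $\ha$ to $\hb$. Assign to a directed arc through a vertex the number
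\[
\kappa=\begin{cases}
+\frac12 & \text{for }\hj\to\hi\text{ and }\hb\to\ha\quad\text{(left turns)},\\
-\frac12 & \text{for }\hi\to\hj\text{ and }\ha\to\hb\quad\text{(right turns)},\\
0&\text{otherwise}.
\end{cases}
\]
Let $\gamma$ be such a closed curve, and put $\epsilon_e=1$ or $-1$ according as it runs along or against the edge $e$. Then
\begin{equation}\label{eq:rotg}
\rot(\gamma)=\sum_{e\in\gamma}\epsilon_e\theta_e+\sum_{\text{arcs of }\gamma}\kappa .
\end{equation}

\subsection{Seifert circles}

Separating every vertex into the strands $\hi\hb$ and $\hj\ha$ turns $G$ into disjoint directed simple closed curves, its \emph{Seifert circles}. We record each vertex by a \emph{rung}. This is a short arc from the right side of the strand $\hi\hb$ to the left side of the strand $\hj\ha$. The circles and rungs determine $G$ up to isotopy. A contractible circle separates $\T$, so no rung has both ends on it.

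A face of $G$ is \emph{oriented} if it lies to the left of all its boundary edges, or to the right of all of them.

\begin{lem}\label{lem:seif}
\textup{(1)} $G$ has no oriented face if and only if its Seifert circles are noncontractible and all have the same homology class.

\textup{(2)} If $G$ is connected and has an oriented face, then some Seifert circle is contractible.
\end{lem}

\begin{proof}
Call the components of the complement of the circles \emph{regions}. A face with a corner $\hi\hj$ or $\ha\hb$ is not oriented, so an oriented face is a region. Conversely, a region lying on the same side of all its boundary circles contains no rung, so it is an oriented face.

If some circle is contractible, an innermost one bounds such a region. Otherwise the circles are parallel and the regions are annuli. An annulus is then an oriented face exactly when its boundary circles have opposite directions. This proves (1). The number of such annuli is even, and two of them would disconnect $G$. This proves (2).
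\end{proof}

Separating a vertex has an algebraic counterpart. Assume that all parameters are nonzero, and let $S$ be a set of vertices. On the subalgebra generated by all $U_v$ and $W_v^{\pm1}$, let $\pi_S$ be the quotient homomorphism setting $U_v=0$ for $v\notin S$. Its image has no zero divisors, and there $W_v$ is central for $v\notin S$.

At a vertex $v\notin S$, the weights $\Lia$ and $\Ljb$ vanish. Each of the other four becomes $r$, times $sW$ if the strand $\hi\hb$ is occupied, times $(rW)^{-1}$ if the strand $\hj\ha$ is occupied. Hence
\begin{equation}\label{eq:smooth}
\pi_S\bigl(T_G(z;t)\bigr)=T_S(z;t)\,\prod_{v\notin S}r_v\ \prod_{C}\bigl(1+\mu_C\,t^{\rot(C)}z^{[C]}\bigr).
\end{equation}
Here $C$ runs over the Seifert circles passing through no vertex of $S$, and $\mu_C$ is the product of the strand weights along $C$. The factor $T_S$ is the refined transfer matrix of the diagram formed by the remaining circles, with the vertices of $S$ restored. In it each occupied edge carries an extra invertible central monomial.

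\begin{lem}\label{lem:nonzero}
Let all parameters be nonzero and $t\in\C^\times$. Each binomial in \eqref{eq:smooth} is nonzero, and is independent of $z$ or of $t$. In particular $T_G(z;t)$ is a nonzero Laurent polynomial in $z$.
\end{lem}

\begin{proof}
If $C$ is noncontractible, then $\rot(C)=0$ and $[C]\ne0$. If $C$ is contractible, then $[C]=0$. In this case $C$ uses only one strand at each of its vertices, so $\mu_C$ is not a constant. For the last claim take $S=\emptyset$.
\end{proof}

\subsection{Two layers at a vertex}

A \emph{loop configuration} $\lambda$ consists of two pieces of data.
\begin{itemize}
\item Multiplicities $n_e\in\{0,1,2\}$ with $n_\hi+n_\hj=n_\ha+n_\hb$ at each vertex. Edges with $n_e=1$ are called \emph{single}. A vertex has $0$, $2$ or $4$ single half-edges.
\item At each vertex with four single half-edges, one of the pairings $\{\hi\hb,\hj\ha\}$ and $\{\hi\hj,\ha\hb\}$.
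\end{itemize}
The single edges form disjoint simple closed curves, the \emph{loops} of $\lambda$. Direct each loop. Put $\epsilon_e=\pm1$ on single edges as in \eqref{eq:rotg}, and $\epsilon_e=0$ elsewhere. Then
\begin{equation}\label{eq:cc}
c=\tfrac12(n+\epsilon),\qquad c'=\tfrac12(n-\epsilon)
\end{equation}
are configurations. Conversely, a pair $(c,c')$ determines $n$ and $\epsilon$. We call a pairing at a vertex \emph{compatible} with $(c,c')$ if each pair has one half-edge that $\epsilon$ directs inwards and one that it directs outwards. Thus loop configurations with directed loops correspond bijectively to pairs $(c,c')$ with a compatible pairing at each vertex.

We define a weight $\omega_v(\lambda)$ that does not depend on the directions of the loops. If $v$ has four single half-edges, put
\[
\omega_v=rs\ \text{ for }\{\hi\hb,\hj\ha\},\qquad \omega_v=\Delta\ \text{ for }\{\hi\hj,\ha\hb\}.
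\]
Otherwise $n$ determines the unordered pair of local weights $P,P'$ of $c,c'$ at $v$. By \eqref{eq:rel}, $PP'=q^kP'P$ with $k\in\{0,\pm1\}$. We put $\omega_v=q^{-k/2}PP'$, which is symmetric in $P$ and $P'$. Finally let $\omega(\lambda)=\prod_v\omega_v(\lambda)$.

\begin{prop}\label{prop:local}
For any configurations $c,c'$ and any vertex $v$,
\[
L_v(c)L_v(c')=\sum q^{\kappa_v}\,\omega_v .
\]
The sum runs over the compatible pairings at $v$, and $\kappa_v$ is the sum of $\kappa$ over the directed arcs at $v$. If fewer than four half-edges are single, the sum has one term.
\end{prop}

\begin{proof}
The table lists all cases up to exchanging $c$ and $c'$. The last column follows from \eqref{eq:rel}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
$(L_v(c),L_v(c'))$ & arcs & $\kappa_v$ & product\\ \hline
equal local states & none & $0$ & $\omega_v$\\
$(r,P)$, $(s,P)$ with $P$ one of the four $L$'s & one, with no half turn & $0$ & $\omega_v$\\
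$(\Lia,\Lib)$, $(\Lja,\Ljb)$ & $\hb\to\ha$ & $\frac12$ & $q^{1/2}\omega_v$\\
$(\Ljb,\Lib)$, $(\Lja,\Lia)$ & $\hj\to\hi$ & $\frac12$ & $q^{1/2}\omega_v$\\
$(s,r)$ & $\hi\to\hb$, $\hj\to\ha$ & $0$ & $rs$\\
$(\Lia,\Ljb)$ & $\hi\to\hj$, $\hb\to\ha$ & $0$ & $\Delta$\\
$(\Lja,\Lib)$ & $\hb\to\hi$, $\hj\to\ha$ & $0$ & $rs+q\Delta$\\
 & or $\hj\to\hi$, $\hb\to\ha$ & $1$ &
\end{tabular}
\end{center}
Exchanging $c$ and $c'$ reverses the arcs, and so changes the sign of $\kappa_v$. By \eqref{eq:rel} it also inverts the displayed powers of $q$ in the last column. This accounts for all $36$ ordered pairs.
\end{proof}

\section{Commuting transfer matrices}

\subsection{General case}

Let $k(\lambda)$ be the number of contractible loops of $\lambda$. Half-integer powers of the spectral parameters below are formal, and they cancel in each term.

\begin{thm}\label{thm:main}
For every wiring diagram $G$ on a torus, every $q\in\C^\times$ and all parameters,
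\begin{multline}\label{eq:loop}
T_G(z;qt)\,T_G(z';q^{-1}t)\\
=\sum_\lambda \omega(\lambda)\,t^{\rot(n)}(zz')^{[n]/2}\,(q+q^{-1})^{k(\lambda)}
\prod_{\gamma}\Bigl((z/z')^{[\gamma]/2}+(z'/z)^{[\gamma]/2}\Bigr),
\end{multline}
where $\gamma$ runs over the noncontractible loops of $\lambda$. Consequently the exchange relation \eqref{eq:ex} holds.
\end{thm}

\begin{proof}
With $n$ and $\epsilon$ as in \eqref{eq:cc}, the pair $(c,c')$ contributes
\[
t^{\rot(n)}(zz')^{[n]/2}\cdot q^{\sum_e\epsilon_e\theta_e}\,(z/z')^{[\epsilon]/2}\prod_vL_v(c)L_v(c')
\]
to the left side. We used that weights at different vertices commute. Inserting Proposition~\ref{prop:local} turns the left side into a sum over loop configurations with directed loops. By \eqref{eq:rotg}, the exponent of $q$ is
\[
\sum_e\epsilon_e\theta_e+\sum_v\kappa_v=\sum_\gamma\rot(\gamma),
\]
where $\gamma$ runs over all loops. A term of the sum is therefore
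\[
\omega(\lambda)\,t^{\rot(n)}(zz')^{[n]/2}\prod_\gamma q^{\rot(\gamma)}(z/z')^{[\gamma]/2}.
\]
Now sum over the two directions of each loop. A contractible loop has $[\gamma]=0$ and $\rot(\gamma)=\pm1$, so it gives $q+q^{-1}$. A noncontractible loop has $\rot(\gamma)=0$, so it gives the binomial in \eqref{eq:loop}. This proves \eqref{eq:loop}.

The right side of \eqref{eq:loop} is symmetric in $z$ and $z'$. Replacing $t$ by $qt$ gives \eqref{eq:ex}.
\end{proof}

The algebra $\mathcal W_G$ is a Noetherian domain, so it has a skew field of fractions.

\begin{cor}\label{cor:ratio}
Let $G$ be any wiring diagram.
\begin{enumerate}
\item Suppose the parameters are nonzero. Let $A\ne0$ be a value $T_G(z_0)$ or a coefficient of $T_G(z)$. Then $[T_G(z)A^{-1},T_G(z')A^{-1}]=0$ in the skew field of fractions.
\item Adjoin an element $D$ that commutes with $\mathcal W_G$ and satisfies $Dt=q^{-2}tD$. Then the operators $T_G(z;t)D$ commute for all $z$.
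\item If $q^2=1$, then $[T_G(z),T_G(z')]=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $\widetilde T(z)=T_G(z;q^2)$, and let $\widetilde A$ be its corresponding value or coefficient. By \eqref{eq:ex},
\[
\widetilde A\,T_G(z)=\widetilde T(z)A .
\]
The right side is nonzero by Lemma~\ref{lem:nonzero}, so $\widetilde A\neq0$. Thus $T_G(z)A^{-1}=\widetilde A^{-1}\widetilde T(z)$, and
\[
T_G(z)A^{-1}\,T_G(z')A^{-1}=\widetilde A^{-1}\,\widetilde T(z)T_G(z')\,A^{-1}.
\]
This is symmetric in $z,z'$ by \eqref{eq:ex}.

(2) The product $T_G(z;t)D\,T_G(z';t)D$ equals $T_G(z;t)T_G(z';q^{-2}t)D^2$, which is symmetric.

(3) Put $t=1$ in \eqref{eq:ex}.
\end{proof}

The proof of (1) also applies in any representation in which $A$ and $\widetilde A$ are invertible.

\begin{remark}
The proof of Theorem~\ref{thm:main} uses the weights only through \eqref{eq:rel}. It also covers the mixed boundary conditions of \cite{IKTY26}, where the torus is cut into a cylinder and the boundary states are fixed. Both layers then have the same boundary states, so no single edge reaches the boundary. The numbers $\sum_ec_e\theta_e$ are then integers up to a common constant, which can be dropped. Hence \eqref{eq:ex} holds for these transfer matrices on every diagram as well.
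\end{remark}

\subsection{Diagrams without oriented faces}

We recall \cite[Definition 3.3]{IKTY25}. Fix a fundamental domain, that is, identify $\T$ with a square with opposite sides glued, preserving the orientation. An auxiliary arrow runs from the NW corner to the SE corner. It is pushed across the square from the north and east sides (the NE arrow) to the west and south sides (the SW arrow). Each elementary move is a tangency with a wire or a passage over a vertex. The moves have three types.
\begin{itemize}
\item Type A: at a tangency, the arrow and the wire point the same way; or, at a vertex, the direction of the arrow is a positive combination of the two wire directions. These are the moves (I), (iI) and (v) of \cite{IKTY25}.
\item Type B: the same conditions hold for the reversed arrow. These are (I$'$), (iI$'$) and (h).
\item Type C: the other two passages over a vertex, (o) and (t).
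\end{itemize}
The diagram is \emph{admissible} if the NE arrow can be carried to the SW arrow without using both type A and type B.

\begin{thm}\label{thm:adm}
Suppose that $G$ has no oriented face.
\begin{enumerate}
\item Every configuration has rotation number zero. Hence $T_G(z;t)=T_G(z)$, and $[T_G(z),T_G(z')]=0$.
\item $G$ is admissible for a suitable fundamental domain.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct a drawing of $G$ that avoids the directions in the closed quadrant
\[
\mathcal Q=\{(\xi_1,\xi_2):\xi_1\ge0,\ \xi_2\le0\}.
\]
By Lemma~\ref{lem:seif}(1), an orientation-preserving diffeomorphism of $\T$ makes all Seifert circles vertical and directed upwards. Each rung crosses an annulus from left to right. Disjoint arcs crossing an annulus can be straightened simultaneously by an isotopy fixing the boundary, so we may assume that the rungs are straight. After a shear $(X,Y)\mapsto(X,Y+NX)$ with a large integer $N$, all rungs have positive slope.

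Consider a rung from $p$ to $p+d$, where $d=(d_1,d_2)$ has positive entries. Let $e_2=(0,1)$ and let $\varepsilon>0$ be small. To restore the vertex, delete the vertical segments of length $2\varepsilon$ centred at the two ends. Then insert the directed segments
\[
p-\varepsilon e_2\ \longrightarrow\ p+d+\varepsilon e_2,\qquad
p+d-\varepsilon e_2\ \longrightarrow\ p+\varepsilon e_2,
\]
which cross once. The three directions $e_2$ and $\pm d+2\varepsilon e_2$ lie in the half-plane $\{\xi:\det(d,\xi)>0\}$. This half-plane is convex and disjoint from $\mathcal Q$. We round the corners using directions in it. The result is a drawing of $G$ with the following property.
\begin{itemize}
\item[($*$)] No tangent vector of a wire lies in $\mathcal Q$, and neither does any positive combination of the two wire directions at a vertex.
\end{itemize}

(1) By ($*$), every curve of a configuration can be smoothed so that its tangent avoids $\mathcal Q$. It has rotation number zero, so it is noncontractible. By \eqref{eq:rotc}, which does not depend on the drawing, $\rot(c)=0$. Commutativity follows from \eqref{eq:ex}.

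(2) Translate the drawing so that the boundary of the unit square is transversal to the wires, no vertex lies on it, and its corners lie in a face. Take this square as the fundamental domain. The curves
\[
XY=\tau(1-X)(1-Y),\qquad 0<\tau<\infty,
\]
foliate its interior. They run from the NW corner to the SE corner, with tangents in $\mathcal Q$. As $\tau$ decreases from $\infty$ to $0$, they move from the NE arrow to the SW arrow.

Property ($*$) is stable under small perturbations of the drawing. We may therefore assume that this motion is a finite sequence of elementary moves. By ($*$), none of them has type A.
\end{proof}

\subsection{Diagrams with oriented faces}

We now show that, in the presence of an oriented face, the shift $q^2$ in \eqref{eq:ex} cannot be replaced by any other.

\begin{thm}\label{thm:sharp}
Let $G$ be connected and essential, with an oriented face, and let all parameters be nonzero. If $t_1,t_2\in\C^\times$ satisfy
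\begin{equation}\label{eq:t12}
T_G(z;t_1)\,T_G(z';t_2)=T_G(z';t_1)\,T_G(z;t_2)
\end{equation}
for all $z,z'$, then $t_1=q^2t_2$.
\end{thm}

\begin{proof}
Apply $\pi_S$ to \eqref{eq:t12}. By Lemma~\ref{lem:nonzero}, each binomial in \eqref{eq:smooth} contributes the same nonzero central factor to both sides. Hence \eqref{eq:t12} holds for $T_S$, for every set $S$ of vertices.

Consider the graph whose nodes are the Seifert circles and whose edges are the rungs. It is connected. By Lemma~\ref{lem:seif}(2), some circle is contractible.

\smallskip
\emph{Case 1: some circle is noncontractible.} Then a vertex $v$ joins a noncontractible circle $C_0$ to a contractible circle $C_1$. Take $S=\{v\}$. The rung at $v$ lies outside the disc bounded by $C_1$. If $C_1$ is counterclockwise, the rung is on its right, so $C_1$ uses the strand $\hi\hb$. The only configurations are the four unions of $C_0$ and $C_1$, and
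\[
T_S(z;t)=(r+\mu_1t\Lib)+\mu_0z^{[C_0]}(\Lja+\mu_1ts)
\]
with invertible central $\mu_0,\mu_1$. By \eqref{eq:rel}, the coefficient of $\mu_0z'^{[C_0]}$ in the difference of the two sides of \eqref{eq:t12} is
\begin{multline*}
(r+\mu_1t_1\Lib)(\Lja+\mu_1t_2s)-(\Lja+\mu_1t_1s)(r+\mu_1t_2\Lib)\\
=\mu_1(q^{-1}t_1-qt_2)\Delta .
\end{multline*}
Since $\Delta\neq0$, we get $t_1=q^2t_2$. If $C_1$ is clockwise, then $\Lib$ and $\Lja$ are exchanged and $t$ is inverted. The coefficient becomes $\mu_1(qt_1^{-1}-q^{-1}t_2^{-1})\Delta$, with the same conclusion.

\smallskip
\emph{Case 2: all circles are contractible.} Each cycle in the graph of circles and rungs then has a well-defined class in $H_1(\T)$. Since $G$ is essential, some simple cycle
\[
C_1,\ v_1,\ C_2,\ v_2,\ \dots,\ C_k,\ v_k,\ C_{k+1}=C_1
\]
has a class $m\neq0$. We have $k\ge2$, since no rung has both ends on one contractible circle. Take $S=\{v_1,\dots,v_k\}$.

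By conservation along each circle, the net flow of a configuration from $C_l$ to $C_{l+1}$ through $v_l$ is independent of $l$. It equals $0$, $1$ or $-1$. The configurations of flow $0$ are the unions of the circles $C_l$. For each sign there is exactly one configuration of flow $\pm1$. It is a simple closed curve of class $\pm m$ that goes straight through every $v_l$. With $U_S=\prod_lU_{v_l}$, we obtain
\[
T_S(z;t)=T_0(t)+(\mu_+z^m+\mu_-z^{-m})U_S,
\]
where $T_0(t)$ is the contribution of flow $0$ and $\mu_\pm$ are invertible and central. The coefficient of $z^m$ in \eqref{eq:t12} gives
\begin{equation}\label{eq:neck}
U_S\,T_0(t_2)=T_0(t_1)\,U_S .
\end{equation}

Grade by the degrees in $W_{v_1},\dots,W_{v_k}$. A union of circles with indicator function $\iota$ has degree $\pm(\iota_l-\iota_{l+1})$ in $W_{v_l}$, with a sign depending only on $l$. A nonconstant $\iota$ is determined by these degrees. So the term $t^{\rot(C_1)}P$ coming from $C_1$ alone is a homogeneous component of $T_0(t)$, and $P\neq0$.

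The chain $v_1,C_2,\dots,C_k,v_k$ lies on one side of $C_1$. It lies outside the disc bounded by $C_1$, because $m\ne0$. If $C_1$ is counterclockwise, it therefore uses the strand $\hi\hb$ at both $v_1$ and $v_k$. Then $U_SP=q^2PU_S$, and \eqref{eq:neck} gives $q^2t_2=t_1$. If $C_1$ is clockwise, it uses $\hj\ha$ at both vertices, and \eqref{eq:neck} gives $q^{-2}t_2^{-1}=t_1^{-1}$.
\end{proof}

\begin{cor}\label{cor:iff}
Let $G$ be connected and essential, let all parameters be nonzero, and let $q^2\ne1$. The following are equivalent.
\begin{enumerate}
\item $[T_G(z),T_G(z')]=0$ for all $z,z'$.
\item $G$ has no oriented face.
\item $G$ is admissible for some fundamental domain.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:sharp} with $t_1=t_2=1$ shows that (1) implies (2). By Theorem~\ref{thm:adm}, (2) implies (1) and (3). That (3) implies (1) is \cite[Theorem 3.4 and Remark 3.5]{IKTY25}.
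\end{proof}

\begin{remark}
The criterion extends to disconnected diagrams. The transfer matrix is the product of those of the components, which lie in mutually commuting algebras. An inessential component contributes a factor independent of $z$. Also, the proof of Theorem~\ref{thm:sharp} works with $S$ chosen inside any one essential component. So, for nonzero parameters and $q^2\neq1$, the transfer matrices commute if and only if no essential component, regarded as a diagram by itself, has an oriented face.
\end{remark}

\subsection{Monomial normalization}

Suppose that every wire has rotation number zero. This holds, for example, if all wires are simple and noncontractible, whatever their directions. Along each wire we can then choose a continuous real-valued angle $\phi$ of its tangent.

At a vertex $v$, let $\phi_v^{(1)}$ and $\phi_v^{(2)}$ be the values on the first and second wire. Define $\nu_v\in\Z$ by
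\[
\phi_v^{(2)}-\phi_v^{(1)}=\alpha_v-2\pi\nu_v,\qquad 0<\alpha_v<\pi .
\]
Thus $\alpha_v$ is the angle at which the wires cross.

\begin{thm}\label{thm:mono}
Suppose that every wire of $G$ has rotation number zero, and put $\Lambda=\prod_vU_v^{-2\nu_v}$. Then, for every $q\in\C^\times$ and all parameters,
\[
[\,T_G(z)\Lambda,\ T_G(z')\Lambda\,]=0 .
\]
\end{thm}

\begin{proof}
Let $\delta_v(c)=c_\hi-c_\ha$ at $v$. This is the degree of $L_v(c)$ in $W_v$.

Follow the curves of $c$. At a turn $\hi\to\hb$ the tangent rotates by $\alpha_v$, while $\phi$ jumps by $\alpha_v-2\pi\nu_v$. At a turn $\hj\to\ha$ both signs are reversed. Everywhere else $\phi$ follows the tangent. The total change of $\phi$ around a closed curve is zero, so
\[
\rot(c)=\sum_v\nu_v\,\delta_v(c).
\]
Since $U_vW_vU_v^{-1}=qW_v$, it follows that $\Lambda^{-1}T_G(z)\Lambda=T_G(z;q^2)$. Therefore
\[
T_G(z)\Lambda\,T_G(z')\Lambda=\Lambda\,T_G(z;q^2)\,T_G(z';1)\,\Lambda ,
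\]
which is symmetric in $z,z'$ by \eqref{eq:ex}.
\end{proof}

For straight wires we may take $\phi\in[0,2\pi)$. Then $\Lambda$ is the product of $U_v^{-2}$ over the vertices with $\phi_v^{(2)}<\phi_v^{(1)}$.

\section{Examples}

\subsection{A curl}

Take one wire of class $(1,0)$ with a single counterclockwise curl. Its rotation number is $1$, and
\[
T_G(z;t)=r+t\Lib+x(\Lja+ts).
\]
By \eqref{eq:rel}, $[T_G(z),T_G(z')]=(x-x')(q-q^{-1})fgU^2$. This vanishes for $fg=0$, so Corollary~\ref{cor:iff} needs its hypothesis on the parameters. The coefficients of $x$ and of $x'$ in $T_G(z;qt)T_G(z';q^{-1}t)$ are both equal to
\[
r\Lja+(q+q^{-1})t\,rs+t\Delta+t^2s\Lib ,
\]
in agreement with \eqref{eq:loop}.

\subsection{Kagome and Manhattan lattices}

Take three straight wires of classes $(1,0)$, $(0,1)$ and $(-1,-1)$ in general position. The faces are a hexagon and two oriented triangles, so $G$ is not admissible. Number the vertices so that the three wires pass through $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$ respectively. Write $B_l$ for $\Lib$ at vertex $l$. There are ten configurations, and
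\begin{align*}
T_G(z;t)={}&H(t)+U_1U_2\,(g_1f_2r_3\,x+f_1g_2s_3\,x^{-1})+U_2U_3\,(g_2f_3r_1\,y+f_2g_3s_1\,y^{-1})\\
&+U_3U_1\,(g_3f_1r_2\,x^{-1}y^{-1}+f_3g_1s_2\,xy),\\
H(t)={}&r_1r_2r_3+s_1s_2s_3+t\,B_1B_2B_3+t^{-1}(W_1W_2W_3)^{-1}.
\end{align*}
For $k\neq l$ we have $U_kU_lH(t)=H(q^2t)U_kU_l$. This verifies \eqref{eq:ex}, and it shows that the coefficients of $T_G(z)$ do not commute when $q^2\ne1$ and the parameters are nonzero. Here $\Lambda=U_1^{-2}$. Each $U_kU_l\Lambda$ does commute with $H(1)\Lambda$.

The Manhattan lattice is the $2m\times2n$ square grid in which neighbouring parallel wires have opposite directions. Half of its faces are oriented. By Theorem~\ref{thm:mono}, $T_G(z)\prod_vU_v^{-2}$ is a commuting family, where $v$ runs over the $mn$ crossings of a southbound wire with an eastbound wire.

\subsection{A prescribed fundamental domain}

The choice of domain in Theorem~\ref{thm:adm}(2) cannot be omitted.

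\begin{prop}\label{prop:counter}
Let $G$ consist of two straight wires of classes $(2,-1)$ and $(-1,2)$. It has no oriented face, but it is not admissible for the unit square.
\end{prop}

\begin{proof}
The faces are parallelograms. None is oriented, because $dX+dY$ is positive along both wires.

After entering the square through the north side, the wire of class $(2,-1)$ leaves it through the east side. After entering through the east side, the wire of class $(-1,2)$ leaves through the north side. So the square contains two simple arcs with both ends on the NE arrow. The first runs in the direction of that arrow and the second against it.

As in \cite[\S3.3]{IKTY25}, a sequence of moves presents the square as a tangle in a horizontal strip. The successive arrows are horizontal and point to the right, and the NE arrow is at the top. The tangencies are the cups and caps of the tangle.

The first arc is simple and joins two points of the top line from left to right. Its tangent therefore turns by $+\pi$, from downwards to upwards, and must point to the right somewhere. This is a move of type A. In the same way the tangent of the second arc turns by $-\pi$ and points to the left somewhere. This is a move of type B.
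\end{proof}

\section{Relation to dimer models}

We now prove a converse of Theorem~\ref{thm:mono}. Throughout this section $G$ is connected and essential.

\subsection{The bipartite graph}

We use the graph $\Gamma$ of \cite[\S6.2]{IKTY25}. Replace each vertex of $G$ by a small square with corners $\hi,\hj,\ha,\hb$. Colour $\hi,\ha$ black and $\hj,\hb$ white. Label the sides $\hj\ha,\hi\hb,\hi\hj,\ha\hb$ by $r,s,f,g$ respectively. Subdivide an edge of $G$ once if its two ends have the same colour.

A perfect matching $M$ of $\Gamma$ defines a configuration $c(M)$. A half-edge $\hj$ or $\ha$ is occupied if it belongs to $M$. A half-edge $\hi$ or $\hb$ is occupied if it does not. The sides of a square that lie in $M$ determine one term of the local weight:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccccc}
sides in $M$ & $\hj\ha$ & $\hi\hb$ & $\hi\hj$ & $\ha\hb$ & none & $\hj\ha,\hi\hb$ & $\hi\hj,\ha\hb$\\ \hline
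term & $r$ & $s$ & $fU$ & $gU$ & $W^{-1}$ & $rsW$ & $q^{-1}fgU^2W$
\end{tabular}
\end{center}
Let $\wt(M)$ be the product of these terms. Then
\[
T_G(z;t)=\sum_Mz^{[c(M)]}\,t^{\rot(c(M))}\wt(M).
\]
Regard matchings as $1$-chains directed from black to white. Then $M-M'$ is a cycle of class $[c(M)]-[c(M')]$.

The monomial in the parameters that occurs in $\wt(M)\wt(M')$ records the multiplicity of each side in $M+M'$. Every vertex of $\Gamma$ has degree two in $M+M'$, so this monomial determines $M+M'$.

\subsection{Noncontractible alternating cycles}

A simple cycle of a graph is \emph{alternating} if the graph obtained by deleting its vertices has a perfect matching. The next lemma is proved by ear decomposition, a standard method of matching theory \cite[Chapter 4]{LP86}.

\begin{lem}\label{lem:ear}
The group $H_1(\Gamma;\Z)$ is generated by alternating cycles that are noncontractible in $\T$.
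\end{lem}

\begin{proof}
Given a perfect matching, direct its edges from white to black and all other edges from black to white. Let $M_0$ be the matching of the empty configuration. For $M_0$, the edges of $G$ keep their directions, and the sides of each square are directed $\hi\to\hj\to\ha\to\hb$ and $\hi\to\hb$.

The diagram $G$ is connected and is a union of directed closed wires, so it is strongly connected. In each square, both incoming corners reach both outgoing corners, and every side lies on such a path. Hence $\Gamma$ is strongly connected. Its directed cycles therefore generate $H_1(\Gamma;\Z)$, and one of them, $\Gamma_0$, is noncontractible.

Build $\Gamma$ through strongly connected subgraphs $\Gamma_0\subset\Gamma_1\subset\cdots$, adding at each step a directed path $E$ that meets $\Gamma_k$ only at its ends. A white vertex has only one outgoing edge and a black vertex only one incoming edge, namely its edge in $M_0$. So $\Gamma_k$ contains the $M_0$-edges at all its vertices. Moreover, $E$ runs from a black vertex $u_\bullet$ to a white vertex $u_\circ$, and $M_0$ matches its interior vertices with each other. A cycle that is alternating in $\Gamma_k$ is therefore alternating in $\Gamma_{k+1}$.

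We show by induction that the noncontractible alternating cycles of $\Gamma_k$ generate $H_1(\Gamma_k;\Z)$ and cover all its vertices. This is clear for $k=0$.

For the inductive step, choose such a cycle $Z$ through $u_\bullet$. Choose a perfect matching $M$ of $\Gamma_k$ that contains every other edge of $Z$. The directions on $\Gamma_k$ defined by $M$ arise from those defined by $M_0$ by reversing disjoint directed cycles. So $\Gamma_k$ is strongly connected for $M$ as well.

Let $R$ be a shortest $M$-directed path from $u_\circ$ to $Z$, possibly of length zero. It ends at a white vertex $u'_\circ$, because the only edge entering a black vertex of $Z$ lies in $Z$. The other vertices of $R$ are matched with each other by $M$.

Closing $E\cup R$ by either arc of $Z$ from $u'_\circ$ to $u_\bullet$ gives two simple cycles. Both are alternating in $\Gamma_{k+1}$. Indeed, the interior of the unused arc is a path with an even number of vertices, and $M$ matches all other remaining vertices. The classes of the two cycles differ by $\pm[Z]\ne0$, so one of them is noncontractible. It passes through $E$ once. Hence it covers the new vertices, and together with $H_1(\Gamma_k;\Z)$ it generates $H_1(\Gamma_{k+1};\Z)$.
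\end{proof}

\subsection{Necessity of vanishing rotation numbers}

\begin{thm}\label{thm:conv}
Let $G$ be connected and essential. Suppose that $q$ is not a root of unity and that the parameters $r_v,s_v,f_v,g_v$ are algebraically independent over $\mathbb Q(q)$. Then there is a monomial $\Lambda=\prod_vU_v^{k_v}W_v^{l_v}$ for which the operators $T_G(z)\Lambda$ commute if and only if every wire has rotation number zero.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{thm:mono}. Suppose that the operators $T_G(z)\Lambda$ commute. We have $\Lambda^{-1}\wt(M)\Lambda=q^{\ell(M)}\wt(M)$, where
\[
\ell(M)=\sum_v\bigl(l_v\deg_{U_v}\wt(M)-k_v\deg_{W_v}\wt(M)\bigr).
\]
The hypothesis says that
\begin{equation}\label{eq:lam}
\Lambda^{-1}T_G(z)\Lambda\cdot T_G(z')\quad\text{is symmetric in }z,z'.
\end{equation}

Put $\psi(M)=\ell(M)-2\rot(c(M))$. The degree in $U_v$ counts the sides $\hi\hj$ and $\ha\hb$ of the square at $v$ that lie in $M$. The degree in $W_v$ and the rotation number are linear in $c(M)$. So $\psi$ is an affine function of the $1$-chain $M$. Its linear part defines a homomorphism $\psi_0:H_1(\Gamma;\Z)\to\R$.

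Let $Z$ be a noncontractible alternating cycle. Let $M,M'$ be perfect matchings that differ exactly on $Z$. The only ordered pairs of matchings with sum $M+M'$ are $(M,M')$ and $(M',M)$, and $[c(M)]\ne[c(M')]$. By algebraic independence, we may extract from \eqref{eq:lam} the coefficient of $z^{[c(M)]}z'^{[c(M')]}$ and of the parameter monomial of $M+M'$. This gives
\[
q^{\ell(M)}\wt(M)\wt(M')=q^{\ell(M')}\wt(M')\wt(M).
\]
The same extraction from \eqref{eq:ex} at $t=1$ gives this equation with $2\rot$ in place of $\ell$. Therefore $q^{\psi(M)-\psi(M')}=1$. The exponent is an integer and $q$ is not a root of unity, so $\psi_0(Z)=0$.

By Lemma~\ref{lem:ear}, $\psi_0=0$. On the boundary of the square at $v$ it takes the value $\pm2l_v$, so $l_v=0$ for all $v$. Since $\psi(M_0)=0$, we also get $\psi(M)=0$ for all $M$.

Finally, let $c(M)$ be the configuration that occupies exactly one wire $w$. It makes no turn $\hi\hb$ or $\hj\ha$ on its own at any vertex, so its degree in every $W_v$ is zero. Hence $\ell(M)=0$, and $\rot(w)=0$.
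\end{proof}

\end{document}
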